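# A short proof of the sharp value of the Kakutani invariant for products of Kochergin flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei proved upper and lower bounds for Ratner's Kakutani invariant of a product of two special flows over rotations, whose roofs have power singularities with different exponents $\gamma_1,\gamma_2\in(-1,0)$. We give a short, self-contained proof of his theorem. The same proof shows that the invariant equals his upper bound $1+|\gamma_1|+|\gamma_2|$.

## 1. Introduction

### The flows

Let $\mathbb T=\mathbb R/\mathbb Z$. We write $\|\theta\|$ for the distance from $\theta$ to $0$, and $|E|$ for the Lebesgue measure of a set $E$.

A *roof with exponent* $\gamma=-a\in(-1,0)$ is a positive function $f\in C^2(\mathbb T\setminus\{0\})$ such that, for some $c_\pm>0$,
$$f(\theta)\sim c_+\theta^{-a}\quad(\theta\to0^+),\qquad f(\theta)\sim c_-(1-\theta)^{-a}\quad(\theta\to1^-),$$
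and such that these relations can be differentiated twice. We use only that $f$ is integrable, that $\inf f>0$, and that for some $c,C>0$,
$$|f'(\theta)|\le C\|\theta\|^{-1-a},\qquad f''(\theta)\ge c\|\theta\|^{-2-a}-C. \tag{1}$$

For irrational $\alpha$, the special flow $T_t$ acts on $\{(\theta,s):0\le s<f(\theta)\}$, where the orbit of $\theta=0$ is discarded. Points move up at unit speed, and $(\theta,f(\theta))$ is identified with $(\theta+\alpha,0)$. The flow preserves normalized area. We call it a *Kochergin flow*.

Take two such flows $T^1,T^2$, with data $(\alpha_i,f_i,a_i)$ and $a_1>a_2$. Let $\phi_t=T^1_t\times T^2_t$, acting on $(X,\mu)$ with $\mu=\mu_1\times\mu_2$. We write $x=(x_1,x_2)$ and $x_i=(\theta_i,s_i)$.

Let $p_j/q_j$ be the convergents of $\alpha$. The number $\alpha$ is of *Roth type* if $q_{j+1}=q_j^{1+o(1)}$. Wei works with the full measure set $\mathscr D$ defined by $q_{j+1}<C(\alpha)q_j\log q_j(\log j)^2$. Since $q_j$ grows at least exponentially, every element of $\mathscr D$ is of Roth type.

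### The invariant

We use Ratner's invariant [R2] in the form given in [W]. Let $\mathcal P$ be a finite measurable partition of $X$. A point $x$ belongs to the ball $B_R(y,\varepsilon,\mathcal P)$ if, for some $\varepsilon'<\varepsilon$, there is an increasing absolutely continuous map $g$ from a set $D\subset[0,R]$ onto a set $D'\subset[0,R]$ such that $|D|,|D'|>(1-\varepsilon')R$ and
$$\mathcal P(\phi_ty)=\mathcal P(\phi_{g(t)}x),\qquad |g'(t)-1|<\varepsilon'\qquad(t\in D).$$
Let $K_R(\varepsilon,\mathcal P)$ be the least number of such balls whose union has measure greater than $1-\varepsilon$. Then
$$e(\phi,\log)=\sup_{\mathcal P}\ \limsup_{\varepsilon\to0}\ \liminf_{R\to\infty}\frac{\log K_R(\varepsilon,\mathcal P)}{\log R}.$$

### Previous results

Ratner proved that the Cartesian square of the horocycle flow is not loosely Bernoulli [R1], and introduced her invariant to distinguish the Cartesian powers of that flow [R2]. Kanigowski, Vinhage and Wei [KVW] treated general unipotent flows. For $\alpha_1,\alpha_2\in\mathscr D$, Kanigowski and Wei [KW] proved that $\phi$ is not loosely Bernoulli. The best quantitative result I know of is Wei's theorem [W, Theorem 1.1]: for $\alpha_1,\alpha_2\in\mathscr D$,
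$$\frac{2+4a_2+2a_1a_2}{(2+a_2)(1+a_1)}\le e(\phi,\log)\le 1+a_1+a_2. \tag{2}$$

### What is new

**Theorem.** *If $\alpha_1,\alpha_2$ are of Roth type and $0<a_2<a_1<1$, then*
$$e(\phi,\log)=1+a_1+a_2.$$

This contains Wei's theorem, because the left side of (2) equals
$$\frac{2a_2}{2+a_2}+\frac{2}{2+a_2}\cdot\frac{1+a_2}{1+a_1}<a_2+1.$$

The proof in [W] relies on Denjoy–Koksma estimates from [FFK], on derivative estimates and other lemmas from [Ka, KW], and on Ratner's generator theorem and approximate triangle inequality. It then adds a comparison of hitting times, the transport of boxes along the flow, and a greedy covering by windows of two lengths. None of this is needed here. Apart from elementary measure theory, we use only two textbook facts about continued fractions. There are three simplifications.

1. We count *pairs* of matched times and apply Cauchy–Schwarz. This needs only an averaged estimate for Birkhoff sums, proved in a few lines. It puts no condition on the centre of the ball.
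2. We choose one matched time first, and the scales afterwards. A maximality argument then reaches the scale $R$ without any case distinction. This also yields the sharp exponent.
3. For the upper bound we construct a cover directly from a short cross-section, for an arbitrary partition.

Several ideas are retained from earlier work. Summing over dyadic scales goes back to Ratner. From [KW, W] come the observations that close matched orbits return to the base equally often, and that the two shears should be compared at two time scales. Using convexity to show that the shear is usually large is standard for these flows [Ko, FFK, Ka]. The gain of a factor $R$ from time shifts in the upper bound appears in [KVW, W].

## 2. The shear estimate

Multiplying both roofs by the same constant only rescales time, so it does not change $e(\phi,\log)$. We may therefore assume $f_i\ge2$. An orbit segment of duration at most $\ell$, where $\ell\ge2$, then meets the base $\{s=0\}$ at most $\ell$ times.

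Fix $\eta>0$ so small that
$$\kappa:=\frac{60\eta}{a_1-a_2}<\frac{a_2}{2},\qquad\text{and put}\qquad r_\ell=\ell^{-1-\eta}.$$
Constants in $O(\cdot)$ depend only on the flows and on $\eta$.

In this section we consider one factor and omit the index $i$. Put
$$S_nf(\theta)=\sum_{j=0}^{n-1}f(\theta+j\alpha),\qquad \Delta_n(\theta,\delta)=S_nf(\theta+\delta)-S_nf(\theta).$$
We call $\Delta_n$ the *shear*. If the orbit of $(\theta,s)$ returns to the base $n$ times during $(0,t]$, then
$$T_t(\theta,s)=(\theta+n\alpha,s'),\qquad t=S_nf(\theta)+s'-s. \tag{3}$$

For all large $\ell$ we have the following two properties.

**(D1)** $\|k\alpha\|>2r_\ell$ for every integer $k$ with $0<|k|\le\ell$.

**(D2)** Among any $n\ge\ell^{1-\eta}$ consecutive points of a rotation orbit, one lies within $\ell^{-1+2\eta}$ of $0$.

These follow from the classical inequalities [Kh]
$$\|k\alpha\|>\frac1{2q_{j+1}}\quad(0<|k|<q_{j+1}),\qquad \Big|\alpha-\frac{p_j}{q_j}\Big|<\frac1{q_j^2}.$$
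For (D1), take $q_j\le\ell<q_{j+1}$, so that $q_{j+1}=\ell^{1+o(1)}$. For (D2), take $q_j\le\ell^{1-\eta}<q_{j+1}$. By the second inequality, any $q_j$ consecutive points are $2/q_j$-dense, and $2/q_j=\ell^{-1+\eta+o(1)}$.

Define
$$U_\ell=\{\theta:\|\theta+j\alpha\|\ge2r_\ell\text{ for }0\le j\le\ell\}.$$
Its complement has measure at most $4(\ell+1)r_\ell=O(\ell^{-\eta})$.

**Lemma.** *The following hold for all large $\ell$.*

*(a) If $\theta\in U_\ell$, $|\delta|\le r_\ell$, $m,n\ge0$ and $m+n\le\ell$, then*
$$|\Delta_n(\theta+m\alpha,\delta)|\le\ell^{1+a+2\eta}|\delta|.$$

*(b) There are measurable sets $Z_{\ell,n}\subset\mathbb T$, $0\le n\le\ell$, with $\sum_n|Z_{\ell,n}|=O(\ell^{1-\eta})$, such that for $\theta\notin Z_{\ell,n}$ and all $|\delta|\le r_\ell$,*
$$\ell^{1+a-7\eta}|\delta|\le|\Delta_n(\theta,\delta)|\le\ell^{1+a+2\eta}|\delta|.$$

*Proof.* (a) By (D1) and the definition of $U_\ell$, the points $\theta+j\alpha$, $0\le j\le\ell$, are at distance at least $2r_\ell$ from each other and from $0$. On either side of $0$, the $k$-th of them therefore stays at distance at least $kr_\ell$ from $0$ when moved by at most $r_\ell$. By (1) and the mean value theorem,
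$$|\Delta_n(\theta+m\alpha,\delta)|\le2C|\delta|\sum_{k\ge1}(kr_\ell)^{-1-a}=O\big(\ell^{(1+\eta)(1+a)}|\delta|\big).$$
This proves (a), since $a<1$.

(b) For $n<\ell^{1-\eta}$ take $Z_{\ell,n}=\mathbb T$. For $\ell^{1-\eta}\le n\le\ell$, (1) and (D2) give
$$(S_nf)''\ge c\,\ell^{(1-2\eta)(2+a)}-C\ell\ge\ell^{2+a-6\eta}$$
on each of the $n$ arcs between the singularities of $S_nf$. So the set where $|(S_nf)'|<\ell^{1+a-7\eta}$ consists of at most $n$ intervals, each of length at most $2r_\ell$. Let $Z_{\ell,n}$ be the union of their closed $r_\ell$-neighbourhoods and $\mathbb T\setminus U_\ell$. Then $|Z_{\ell,n}|=O(\ell^{-\eta})$, which gives the bound on the sum.

If $\theta\notin Z_{\ell,n}$, the arc from $\theta$ to $\theta+\delta$ avoids these intervals and the singularities. The lower bound follows from the mean value theorem, and the upper bound from (a). ∎

## 3. The lower bound

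The idea is as follows. In factor $i$, two orbits at horizontal distance $|\delta_i|$ are sheared by about $\ell^{1+a_i}|\delta_i|$ in time $\ell$. A matching must correct both shears with one reparametrization, so the two shears are nearly equal. Since $a_1\ne a_2$, this can happen at two well separated scales only if both shears are small.

### The partition and the good set

Choose $M$ so that $Y=\{x:s_1,s_2\le M\}$ has $\mu(Y)\ge0.99$. The image of $\mu|_Y$ under $x\mapsto(\theta_1,\theta_2)$ has bounded density on $\mathbb T^2$.

Let $\ell_0$ be a sufficiently large power of $2$, depending only on the flows and on $\eta$. Implied constants will not depend on $\ell_0$. Divide $\mathbb T^2$ into finitely many squares of side at most $r_{\ell_0^2}$. Let $\mathcal P$ consist of $X\setminus Y$ and the parts of $Y$ lying over these squares.

Let $R\ge\ell_0^2$. A *scale* is a power of $2$ in $[\ell_0,R]$. For a scale $\ell$, let $b_\ell(x)$ be the number of integer triples $(i,m,n)$ with
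$$i\in\{1,2\},\qquad0\le m\le R,\qquad0\le n\le\ell,\qquad\theta_i+m\alpha_i\in Z^i_{\ell,n}.$$
By Lemma (b), $\int_Yb_\ell\,d\mu=O(R\ell^{1-\eta})$. Let $G$ be the set of $x\in Y$ such that

- $b_\ell(x)\le R\ell^{1-\eta/2}$ for every scale $\ell$;
- $|\{t\in[0,R]:\phi_tx\notin Y\}|\le R/4$;
- $\theta_i\in U^i_R$ for $i=1,2$.

By Markov's inequality, the first two conditions remove from $Y$ sets of measure $O(\ell_0^{-\eta/2})$ and at most $0.04$, respectively. The third removes measure $O(R^{-\eta})$. Hence $\mu(G)\ge1/2$.

We shall prove that for every $y\in X$ and every $\varepsilon\le1/4$,
$$\mu\big(G\cap B_R(y,\varepsilon,\mathcal P)\big)=O(R^{-1-a_1-a_2+6\kappa}). \tag{4}$$
Any set of measure greater than $1-\varepsilon$ meets $G$ in measure at least $1/4$. So (4) implies that $K_R(\varepsilon,\mathcal P)$ is at least a constant times $R^{1+a_1+a_2-6\kappa}$. Letting $R\to\infty$ and then $\eta\to0$ gives $e(\phi,\log)\ge1+a_1+a_2$.

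### Proof of (4)

Let $x\in G\cap B_R(y,\varepsilon,\mathcal P)$. Invert the matching and discard the times at which $\phi_tx\notin Y$. We obtain a set $A\subset[0,R]$ with $|A|\ge R/2$, and an increasing map $h:A\to[0,R]$, such that $\phi_tx$ and $\phi_{h(t)}y$ lie in $Y$ and in the same atom for all $t\in A$.

Let $\delta_i(t)\in[-\frac12,\frac12)$ be the $i$-th base coordinate of $\phi_{h(t)}y$ minus that of $\phi_tx$. Put
$$d(t)=\max_i|\delta_i(t)|,\qquad w_i(t,\ell)=\ell^{1+a_i}|\delta_i(t)|.$$
By the choice of $\mathcal P$, we have $d(t)\le r_{\ell_0^2}$. Call $t$ *balanced at scale $\ell$* if
$$w_1(t,\ell)\le\ell^{9\eta}\big(1+w_2(t,\ell)\big)\quad\text{and}\quad w_2(t,\ell)\le\ell^{9\eta}\big(1+w_1(t,\ell)\big).$$

**Step 1. Some $t\in A$ is balanced at every scale $\ell$ for which $d(t)\le r_\ell$.**

Let $E_\ell$ be the set of $t\in A$ that satisfy $d(t)\le r_\ell$ but are not balanced at scale $\ell$. Split $E_\ell$ into at most $3R/\ell$ classes according to the value of $\lfloor(t+h(t))/\ell\rfloor$.

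Take $t\le t'$ in the same class. Then $t'-t$ and $h(t')-h(t)$ both lie in $[0,\ell]$. Let $m_i$ and $n_i$ count the returns of $x_i$ to the base during $(0,t]$ and $(t,t']$, respectively. Let $n_i'$ count the returns of $y_i$ during $(h(t),h(t')]$. We have $m_i\le R$ and $n_i,n_i'\le\ell$. Moreover,
$$\|(n_i'-n_i)\alpha_i\|=\|\delta_i(t')-\delta_i(t)\|\le2r_\ell,$$
so $n_i'=n_i$ by (D1). Apply (3) to the two orbit segments and subtract. All four endpoints have height at most $M$, so
$$\Big|\Delta^i_{n_i}\big(\theta_i+m_i\alpha_i,\delta_i(t)\big)-\big[(h(t')-h(t))-(t'-t)\big]\Big|\le2M.$$
The square bracket does not depend on $i$. Hence the two shears differ by at most $4M$.

If $\theta_i+m_i\alpha_i\notin Z^i_{\ell,n_i}$ for both $i$, then Lemma (b) gives
$$\ell^{-7\eta}w_1(t,\ell)\le4M+\ell^{2\eta}w_2(t,\ell),$$
and the same with the indices exchanged. As $4M\le\ell^{2\eta}$, the time $t$ would be balanced, contrary to $t\in E_\ell$. So one of the two triples $(i,m_i,n_i)$ is counted by $b_\ell(x)$.

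Since the heights at times $t$ and $t'$ are at most $M$, (3) shows that a given triple confines each of $t,t'$ to an interval of length $M$. The set of pairs $(t,t')$ lying in a common class, in either order, therefore has area at most $2M^2b_\ell(x)$. This area is the sum of the squares of the measures of the classes. By Cauchy–Schwarz,
$$|E_\ell|^2\le\frac{3R}{\ell}\cdot2M^2b_\ell(x)\le6M^2R^2\ell^{-\eta/2}.$$
Summing over the scales gives $\sum_\ell|E_\ell|=O(R\ell_0^{-\eta/4})<R/2$. So some $t\in A$ lies in no $E_\ell$.

Fix this $t$ and write $\delta_i=\delta_i(t)$.

**Step 2. We have $d(t)\le r_R$ and $|\delta_i|\le4R^{-1-a_i+\kappa}$ for $i=1,2$.**

Let $L$ be the largest scale with $d(t)\le r_L$. Then $L\ge\ell_0^2$. Let $\lambda$ be the least power of $2$ such that $\lambda^{a_1-a_2}\ge2L^{18\eta}$. By the definition of $\kappa$, both $\lambda$ and $L^{18\eta}$ are $O(L^{0.3\kappa})$. Since $\ell_0$ is large,
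$$4L^{18\eta}\lambda^2\le L^\kappa. \tag{5}$$
In particular $\lambda\le\sqrt L$, so $L/\lambda$ is a scale.

By Step 1, $t$ is balanced at both $L$ and $L/\lambda$. Writing $w_i=w_i(t,L)$, we get
$$w_1\le L^{9\eta}(1+w_2),\qquad \lambda^{-1-a_2}w_2\le L^{9\eta}(1+\lambda^{-1-a_1}w_1).$$
Substitute the first inequality into the second:
$$w_2\le L^{9\eta}\lambda^2+L^{18\eta}\lambda^{a_2-a_1}(1+w_2)\le L^{9\eta}\lambda^2+\tfrac12(1+w_2).$$
Thus $1+w_2\le4L^{9\eta}\lambda^2$, and (5) gives $w_1,w_2\le L^\kappa$. That is,
$$|\delta_i|\le L^{-1-a_i+\kappa}\qquad(i=1,2).$$
Since $a_i-\kappa>\eta$ and $L$ is large, this implies $d(t)\le r_{2L}$. By the maximality of $L$, we must have $2L>R$. Both assertions follow.

**Step 3. Counting the possible positions of $x$.**

As before, let $m_i\le R$ count the returns of $x_i$ during $(0,t]$. The point $T^i_{h(t)}y_i$ has base coordinate $\theta_i+\delta_i+m_i\alpha_i$. By (3), the orbit of $y_i$ passes through $(\theta_i+\delta_i,0)$ at a time, possibly negative, equal to
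$$h(t)-S_{m_i}f_i(\theta_i+\delta_i)+O(1)=h(t)-t-\Delta^i_{m_i}(\theta_i,\delta_i)+O(1).$$
Here we used that $x$, $\phi_tx$ and $\phi_{h(t)}y$ lie in $Y$. Since $\theta_i\in U_R^i$, Lemma (a) and Step 2 bound the shear by $4R^{\kappa+2\eta}\le4R^{2\kappa}$. So in both factors the passage occurs within time $O(R^{2\kappa})$ of the same integer $k=\lfloor h(t)-t\rfloor$.

There are $O(R)$ possible values of $k$. For each of them, the orbit of $y_i$ meets the base $O(R^{2\kappa})$ times in the corresponding time window. Hence $(\theta_1+\delta_1,\theta_2+\delta_2)$ belongs to a set of $O(R^{1+4\kappa})$ points that does not depend on $x$. By Step 2, $(\theta_1,\theta_2)$ lies in a rectangle with sides $8R^{-1-a_1+\kappa}$ and $8R^{-1-a_2+\kappa}$ centred at one of these points.

These rectangles have total area $O(R^{-1-a_1-a_2+6\kappa})$. Since the projection of $\mu|_Y$ has bounded density, this proves (4). ∎

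## 4. The upper bound

Fix any finite measurable partition $\mathcal P$ and any $\varepsilon\in(0,1)$. Let
$$\Omega=\{\theta_i\ne0,\ 0<s_i<f_i(\theta_i)\text{ for }i=1,2\},$$
an open subset of $(\mathbb T\times\mathbb R)^2$. By inner regularity, we can choose a compact subset of each atom so that their union $Q$ lies in $\Omega$ and $\mu(Q)>1-\varepsilon^2/16$. There is $\rho>0$ such that the $\rho$-neighbourhood of $Q$ lies in $\Omega$, and any two points of $Q$ at distance less than $\rho$ lie in the same atom.

Let $R$ be large and put $I=\{\theta:\|\theta\|\le R^{-1+2\eta}\}$. Let $\tau=\tau(x_1)$ be the first positive time at which the orbit of $x_1$ meets $I\times\{0\}$. Write
$$T^i_\tau x_i=(\xi_i,u_i),\qquad\text{so that }\xi_1\in I\text{ and }u_1=0.$$
Call $x$ *typical* if

1. $\tau\le\varepsilon R/4$;
2. $\theta_i\in U^i_R$ for $i=1,2$;
3. $u_2\le R^\eta$;
4. $|\{t\in[0,R]:\phi_tx\notin Q\}|\le\varepsilon R/4$.

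By (D2), $\tau\le S_Nf_1(\theta_1)$ with $N=\lceil R^{1-\eta}\rceil$, and $\int_{\mathbb T}S_Nf_1=o(R)$. The laws of $\theta_1$ and $\theta_2$ are absolutely continuous, so conditions 1 and 2 fail with probability $o(1)$. Since $\tau$ depends only on $x_1$, the point $T^2_\tau x_2$ has law $\mu_2$. So condition 3 also fails with probability $o(1)$. By Markov's inequality, condition 4 fails with probability at most $\varepsilon/4$. For large $R$, the typical points therefore have measure greater than $1-\varepsilon$.

Divide the range $I\times\mathbb T\times[0,R^\eta]$ of $(\xi_1,\xi_2,u_2)$ into boxes with sides at most
$$R^{-1-a_1-3\eta},\qquad R^{-1-a_2-3\eta},\qquad R^{-\eta}.$$
This takes $O(R^{1+a_1+a_2+10\eta})$ boxes. We claim that if two typical points $x,x'$ give the same box, then $x'\in B_R(x,\varepsilon,\mathcal P)$.

Use primes for the data of $x'$, and put $\delta_i=\xi_i'-\xi_i$. Let $0\le t\le(1-\varepsilon/4)R$ and write $T^i_{\tau+t}x_i=(\xi_i+n\alpha_i,s)$. By (3),
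$$T^i_{\tau'+t}x_i'=T^i_{s+v}(\xi_i+n\alpha_i+\delta_i,0),\qquad v=u_i'-u_i-\Delta^i_n(\xi_i,\delta_i).$$
Since $\tau+t\le R$, we have $\xi_i=\theta_i+m\alpha_i$ with $m\ge 0$ and $m+n\le R$. Lemma (a) then gives $|v|\le2R^{-\eta}$.

Suppose that $\phi_{\tau+t}x\in Q$. For large $R$, the choice of $\rho$ ensures that $(\xi_i+n\alpha_i+\delta_i,s+v)$ lies between the base and the roof. It therefore equals $T^i_{\tau'+t}x_i'$, and $\phi_{\tau'+t}x'$ is at distance less than $\rho$ from $\phi_{\tau+t}x$. If $\phi_{\tau'+t}x'\in Q$ as well, the two points lie in the same atom.

By condition 4, both points lie in $Q$ for a set of $t$ of measure at least $(1-3\varepsilon/4)R$. The translation $\tau+t\mapsto\tau'+t$, restricted to these $t$, is the required matching. This proves the claim.

One ball for each occupied box now covers all typical points. Hence
$$K_R(\varepsilon,\mathcal P)=O(R^{1+a_1+a_2+10\eta})$$
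for all large $R$. Since $\mathcal P$ and $\varepsilon$ are arbitrary and $\eta$ can be arbitrarily small, $e(\phi,\log)\le1+a_1+a_2$. This completes the proof of the Theorem. ∎

## 5. A consequence

Kochergin flows are mixing [Ko], so their products are ergodic. Kakutani equivalent ergodic flows have the same value of $e(\cdot,\log)$ [R2]. By the Theorem, two of the products above are therefore inequivalent whenever their sums $a_1+a_2$ differ.

This gives a continuum of pairwise inequivalent products, where [W, Corollary 1.4] gives countably many. It also gives infinitely many with exponents of the form $\gamma_i=-(1-1/n_i)$, the exponents of the smooth flows discussed in [W, Remark 1.5]. As in [KW, W], the case $a_1=a_2$ is not covered. The hypothesis $a_1\ne a_2$ is needed in Step 2.
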